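\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\core}{core}
\newcommand{\DAKC}{\textsc{Dir-AKC}\xspace}
\newcommand{\AKC}{\textsc{AKC}\xspace}
\newcommand{\ATC}{\textsc{Anchored Threshold Core}\xspace}

\begin{document}

\title{Parameterized Complexity of the Anchored $k$-Core Problem for Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textsc{Anchored $k$-Core} problem of Bhawalkar, Kleinberg, Lewi, Roughgarden, and Sharma, vertices with fewer than $k$ remaining neighbors leave a network one after another. The task is to protect $b$ vertices, the anchors, so that as many vertices as possible remain. Chitnis, Fomin, and Golovach extended the problem to directed graphs. Under the Exponential Time Hypothesis (ETH), the exponent of the exhaustive $n^{O(b)}$ algorithm cannot be improved to $o(b)$, even for digraphs of bounded degree. We determine the optimal exponent for planar graphs and, more generally, for graphs excluding a minor. We show that
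\begin{itemize}
\item The directed and undirected problems can be solved in time $n^{O(\sqrt b)}$ on every graph class that excludes a fixed minor. This holds for all $k$, and even with arbitrary vertex weights and individual thresholds.
\item The same bound holds on these classes for optimal immunization against a threshold contagion, and for weight-$b$ satisfiability of monotone circuits of any depth.
\item On planar graphs of bounded degree the problem is W[1]-hard parameterized by $b$, and has no $f(b)\cdot n^{o(\sqrt b)}$ algorithm under ETH. This holds for $1\le k\le 5$ in the directed case and for $3\le k\le 5$ in the undirected case.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
Imagine a valley whose farms share an irrigation network. A farm finds it worthwhile to maintain its channels only while at least $k$ adjacent farms do the same. Once a few badly placed farms give up, their neighbors may follow, and a whole district can dry out. The water board can pay $b$ farms to carry on whatever happens around them. To decide whom to pay, it could try all $\binom nb$ choices. But this network is drawn on a map, and we ask how much that helps.

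The farms that remain when nobody is paid form the \emph{$k$-core} of the network, a notion due to Seidman~\cite{Seidman}. If dependence is not mutual, we draw an arc $(u,v)$ when $v$ relies on $u$, and a vertex leaves when fewer than $k$ of its in-neighbors remain.

\medskip
\noindent\textbf{Preventing Unraveling:} Bhawalkar et al.~\cite{BKLRS} proposed to contain such cascades by choosing \emph{anchors}, vertices that never leave. The directed form of their problem is due to Chitnis, Fomin, and Golovach~\cite{CFGdir}.
\begin{center}
\noindent\framebox{\begin{minipage}{4.50in}\textsc{Directed Anchored $k$-Core} (\DAKC)\\
\emph{Input}: A digraph $G$ with $n$ vertices and integers $b,k,p$.\\
\emph{Parameter}: $b$.\\
\emph{Question}: Is there a set $H$ of at least $p$ vertices such that all but at most $b$ of them have $k$ or more in-neighbors in $H$?
\end{minipage}}
\end{center}
The undirected problem, \AKC, is the special case in which every arc comes with its reverse.

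\medskip
\noindent\textbf{Parameterized Complexity:} We use the terminology of~\cite{Cygan}. A problem is FPT parameterized by $b$ if it has an $f(b)\cdot n^{O(1)}$ algorithm, and W[1]-hardness is evidence that it has none. For a W[1]-hard problem one asks for the best exponent, and lower bounds on it are proved under ETH. For several such problems the exponent drops from $\Theta(b)$ to $\Theta(\sqrt b)$ on planar graphs. Examples of this \emph{square root phenomenon} are multiway cut with $b$ terminals~\cite{KleinMarx} and facility location with $b$ facilities~\cite{MP}.

\medskip
\noindent\textbf{Previous Results:} Bhawalkar et al.~\cite{BKLRS} solved \AKC in polynomial time for $k\le2$ and on graphs of bounded treewidth. For $k\ge3$ they proved W[2]-hardness and strong inapproximability, and they asked about restricted classes such as planar graphs. Chitnis et al.~\cite{CFGaaai} showed that planar \AKC is NP-hard for $k\ge3$ and FPT parameterized by $b$ for $k\ge7$. This left open the parameterized complexity for $3\le k\le6$, where, to our knowledge, no exponent $o(b)$ was known.

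In~\cite{CFGdir} the same authors proved that \DAKC is NP-complete on planar directed acyclic graphs (DAGs) and W[2]-hard on DAGs of maximum degree three. The latter reduction starts from \textsc{Set Cover} and preserves $b$, so under ETH it excludes time $f(b)\cdot n^{o(b)}$. They ended by asking about planar digraphs, with $p$ as the parameter. Related work treats stopping contagion in planar graphs when its spread is bounded~\cite{MehtaReichman}, and weighted satisfiability of circuits of small genus and bounded depth~\cite{KanjXia}.

\medskip
\noindent\textbf{Our Results:} Our main result (Theorem~\ref{thm:main} in Section~\ref{sec:alg}) is an $n^{O(\sqrt b)}$ algorithm for a weighted generalization of \DAKC, with arbitrary thresholds, on every class that excludes a fixed minor. In Section~\ref{sec:hard} we prove the matching lower bound on planar graphs. It also settles the cases $k=3,4,5$ left open in~\cite{CFGaaai}. For the parameter $p$ we get time $n^{O(\sqrt p)}$. We do not decide whether the planar problem is FPT in $p$.

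The outline of the algorithm is that of Marx and Pilipczuk~\cite{MP}: guess a separator made of $O(\sqrt b)$ objects and paths, and recurse. In their problems the solution consists of objects from a list given in the input. Here there is no such list. The fate of a vertex may depend on all anchors jointly, and a path may cross any number of components of the set of departed vertices. So even when a separator is known, it is not clear how to guess which of its vertices stay.

Our main new step is to recompute this information by simulating the cascade with a few entire paths anchored. Such a simulation is wrong in general. We show that there are $O(b)$ connected obstacles such that, on every path of a fixed tree that avoids them, the true outcome agrees with one of polynomially many simulations. The decomposition that we need for this, and for the separator, is prepared in Section~\ref{sec:dec}.

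\section{Preliminaries}\label{sec:defs}
Digraphs have no loops or parallel arcs, but opposite arcs are allowed. Adjacency, connectivity, planarity and minors refer to the underlying undirected graph. We write $N^-(v)$ for the set of in-neighbors of $v$, and $d^-(v)$, $d^+(v)$ for its in- and out-degree. For a vertex set $X$ of a graph $\Omega$, $N_\Omega(X)$ is the set of neighbors of $X$ outside $X$, and $N_\Omega[X]=X\cup N_\Omega(X)$.

A \emph{network} is a digraph $G$ with thresholds $\theta\colon V(G)\to\mathbb Z$. A vertex $v$ is \emph{content in $X$} if $|N^-(v)\cap X|\ge\theta(v)$. A set $X$ is \emph{$A$-stable} if every vertex of $X\setminus A$ is content in $X$. A union of $A$-stable sets is $A$-stable, so there is a largest one, denoted by $\core(A)$. It contains $A$, and it is computed by repeatedly deleting vertices outside $A$ that are not content. We often use that
\begin{equation}\label{eq:mono}
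F\subseteq\core(A)\quad\Longrightarrow\quad\core(F)\subseteq\core(A),
\end{equation}
which holds because $\core(F)\cup\core(A)$ is then $A$-stable. We solve the following problem.
\begin{center}
\noindent\framebox{\begin{minipage}{4.50in}\ATC\\
\emph{Input}: A network $(G,\theta)$, weights $w\colon V(G)\to\mathbb Z_{\ge0}$, sets $V_{\rm c},V_{\rm r}\subseteq V(G)$ of candidate and required vertices, and an integer $b$.\\
\emph{Task}: Among the sets $A\subseteq V_{\rm c}$ with $|A|\le b$ and $V_{\rm r}\subseteq\core(A)$, find one maximizing $w(\core(A))$, or report that there is none.
\end{minipage}}
\end{center}
\DAKC is the case $\theta\equiv k$, $w\equiv1$, $V_{\rm c}=V(G)$, $V_{\rm r}=\emptyset$.

The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags. The \emph{torso} of a bag is the graph it induces, with its adhesion sets turned into cliques. If $b$ items are assigned to the nodes of a tree, then some node, a \emph{centroid}, leaves at most $b/2$ items in each component when deleted.

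A graph is \emph{$h$-almost embeddable} if, after deleting at most $h$ vertices (the \emph{apices}), it is a union $G_0\cup G_1\cup\dots\cup G_r$ with $r\le h$ such that the following holds. The graph $G_0$ is drawn in a surface of Euler genus at most $h$, avoiding the interiors of $r$ disjoint closed discs. The graphs $G_1,\dots,G_r$, called \emph{vortices}, are pairwise disjoint. Each $G_i$ meets $G_0$ exactly in the vertices $x_1,\dots,x_\ell$ that lie, in this order, on the boundary of the $i$-th disc. It has a path decomposition $(W_1,\dots,W_\ell)$ of width at most $h$ with $x_j\in W_j$. We call the $x_j$ \emph{boundary vertices}.

\begin{proposition}[\cite{RS,DHK,GKR}]\label{prop:rs}
For every graph $J$ there is $h\ge1$ such that, given a $J$-minor-free graph, one can compute in polynomial time a tree decomposition with adhesion sets of size at most $h$ and $h$-almost embeddable torsos, together with their almost-embeddings.
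\end{proposition}

From now on $J$ and $h$ are fixed, and all hidden constants may depend on them. We also fix $t$ such that no $h$-almost embeddable graph has a $K_t$ minor~\cite{JoretWood}. A $K_t$-minor-free graph on $m$ vertices has $O(m)$ edges~\cite{Mader} and treewidth $O(\sqrt m)$~\cite{AST}.

\begin{lemma}\label{lem:count}
Let $\mathcal X$ and $\mathcal Y$ be families of connected vertex sets in a $K_t$-minor-free graph, all pairwise disjoint. If every member of $\mathcal Y$ is adjacent to at least $t$ members of $\mathcal X$, then $|\mathcal Y|=O(|\mathcal X|)$.
\end{lemma}
\begin{proof}
Start with the edgeless minor whose vertices are the members of $\mathcal X$, and process the sets $Y\in\mathcal Y$ in turn. Since there is no $K_t$ minor, two of the members adjacent to $Y$ are not yet joined. Contracting $Y$ into one of them lets us join them. We end with a minor that has $|\mathcal X|$ vertices and $|\mathcal Y|$ edges.
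\end{proof}

\section{Decomposing almost embeddable graphs}\label{sec:dec}
In this section $\Omega$ is an $h$-almost embeddable graph without apices. We call it \emph{normalized} if every $W_j$ is a clique, $G_0$ is connected, each disc is a face bounded by the cycle $x_1\dots x_\ell$, and all other faces are triangles. Any $\Omega$ can be normalized in polynomial time by adding edges and new vertices, and redrawing in a simpler surface if necessary. We assume that this has been done. On a first reading one may take $\Omega=G_0$ to be a plane triangulation.

Fix a rooted spanning tree $T$ of $G_0$. A \emph{line} is the empty set, a single vertex of $\Omega$, or the vertex set of a path of $T$ without boundary vertices. There are $O(|V(\Omega)|^2)$ lines, and subpaths of lines are lines.

Suppose that we are given $N$ pairwise disjoint connected sets in $\Omega$, called \emph{sites}, and in each site a line, called its \emph{spine}. The construction below is a variant of the Voronoi diagrams of~\cite{MP}, with the classical treatment of surfaces and vortices from~\cite{Eppstein,Grohe}.

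The \emph{roots} are the boundary vertices, one vertex from each site that meets no vortex, and the root of $T$ if it is neither a boundary vertex nor in a site. For a site $K$, every component of $G_0[K\cap V(G_0)]$ contains a root. Choose a spanning forest of this graph that contains the edges of the spine and has exactly one root in each tree. To these forests add, for every non-root vertex of $G_0$ outside the sites, the edge to its parent in $T$. We obtain a spanning forest $\Phi$ of $G_0$ with exactly one root in each tree.

For $v\in V(G_0)$, let $\pi(v)$ be the vertex set of the path of $\Phi$ from $v$ to its root, together with $W_j$ if this root is $x_j$. Let $\Gamma$ be the graph whose nodes are the triangular faces, with an edge across each edge of $G_0$ that lies between two triangles and is not in $\Phi$. The \emph{bag} $\beta(f)$ of a triangle $f$ is the union of the sets $\pi(v)$ over its three corners, together with all sites that meet this union. Write $\beta(R)=\bigcup_{f\in R}\beta(f)$ and $\Gamma(v)=\{f\mid v\in\beta(f)\}$.

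The set $\pi(v)$ begins with a possibly empty line, which follows $T$ upwards and stops just before the first site or boundary vertex. The rest of $\pi(v)$ lies in one site and one set $W_j$. Hence
\begin{equation}\label{eq:bag}
\text{every bag is a union of $O(1)$ sites and $O(1)$ lines that avoid all sites.}
\end{equation}
We call these lines the \emph{legs} of the bag. Each leg is such an upward path or a single vertex of a vortex.

\begin{lemma}\label{lem:dec}
The following holds.
\begin{itemize}
\item[(a)] Every set $\Gamma(v)$ is nonempty and connected in $\Gamma$, and the ends of every edge of $\Omega$ lie in a common bag.
\item[(b)] There is a set $B$ of $O(N+1)$ nodes such that every site lies in a bag of $B$, and every component of $\Gamma-B$ has one or two neighbors in $B$.
\item[(c)] $\Omega$ has a tree decomposition in which every bag is a union of $O(\sqrt{N+1})$ sets $\beta(f)$.
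\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\Gamma_0(v)$ be the set of triangles that have a corner $u$ with $v\in\pi(u)$. For $v\in V(G_0)$, let $\Phi_v$ be the subtree of $\Phi$ formed by $v$ and its descendants. Walk once around a thin disc containing $\Phi_v$. This closed walk visits exactly the faces incident with $\Phi_v$. If $v$ is not a boundary vertex, it crosses $\Phi$ at most once, at the parent edge of $v$, and enters no vortex. If $v$ is a boundary vertex, it does not cross $\Phi$ and passes through a vortex once. In both cases the triangles incident with $\Phi_v$ are connected in $\Gamma$.

If $v$ is in no vortex, these triangles form $\Gamma_0(v)$. Otherwise $\Gamma_0(v)$ consists of the triangles incident with the trees $\Phi_{x_j}$ for which $v\in W_j$. These indices $j$ form an interval, and $x_j,x_{j+1}$ lie on a common triangle. So $\Gamma_0(v)$ is always connected.

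Every edge $uv$ of $\Omega$ lies on a triangle or in some $W_j$, so $\Gamma_0(u)\cap\Gamma_0(v)\ne\emptyset$. Finally, $\Gamma(v)=\Gamma_0(v)$ outside the sites, while $\Gamma(v)=\bigcup_{u\in K}\Gamma_0(u)$ for $v$ in a site $K$. This union is connected because $K$ is.

(b) By (a) and the connectivity of $\Omega$, the graph $\Gamma$ is connected. Let $G_0$ have $\nu$ vertices, $\varepsilon$ edges and $\varphi$ triangles, and let $g$ be the Euler genus of the surface. Let there be $\lambda$ boundary vertices and $\rho\le N+1$ other roots. The forest $\Phi$ has $\nu-\lambda-\rho$ edges, and the boundary cycles have $\lambda$ further edges. By Euler's formula, the number of edges of $\Gamma$ is
$$\varepsilon-\nu+\rho=\varphi+r+g-2+\rho .$$
Thus a spanning tree of $\Gamma$ misses only $O(N+1)$ edges. Root such a tree. Mark its root, the ends of the missing edges, and for each site one node whose bag contains it. Let $B$ be the closure of the marked set under lowest common ancestors. This at most doubles its size. Every component of $\Gamma-B$ is then a subtree with one neighbor above it and at most one below it.

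(c) By the above, $\Gamma$ arises from a graph with $O(N+1)$ vertices, drawn in the same surface, by subdividing edges and attaching trees. So it has a tree decomposition of width $O(\sqrt{N+1})$. Replace every node $f$ in it by the vertices of $\beta(f)$. By (a), the result is a tree decomposition of $\Omega$.
\end{proof}

\section{\DAKC on graphs excluding a minor}\label{sec:alg}
The heart of the algorithm is a short list of separators $S$. Each comes with a set $Z$ that tells us which vertices of $S$ stay, and that supplies the support for almost all of them.

\begin{lemma}\label{lem:sep}
There are a constant $c$ and an algorithm that, given a $J$-minor-free network $(G,\theta)$ and $b\ge1$, lists in time $n^{O(\sqrt b)}$ pairs $(S,Z)$ of vertex sets with the following property. For every $A\subseteq V(G)$ with $|A|\le b$, and $H=\core(A)$, some listed pair satisfies:
\begin{itemize}
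\item[(i)] every component of $G-S$ contains at most $b/2$ vertices of $A$;
\item[(ii)] $S\cap H\subseteq Z\subseteq H$;
\item[(iii)] at most $c\sqrt b$ vertices of $S\cap Z$ are not content in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A$ and $H$. We construct a suitable pair and show that it is determined by choices with $n^{O(\sqrt b)}$ possible outcomes. The algorithm lists the results of all of them.

Compute the decomposition of Proposition~\ref{prop:rs}. Choose a bag whose deletion leaves at most $b/2$ anchors in each component, and call these components \emph{pockets}. Guess which apices of its torso belong to $H$. Delete all apices from $G$, $A$ and $H$, and lower each threshold by the number of deleted in-neighbors that were in $H$. We still have $H=\core(A)$, since a larger $A$-stable set could be added to the original core. At the end we add all apices to $S$, and those from the original core to $Z$. This costs at most $h$ in (iii).

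Let $\Omega$ be the torso without its apices, normalized, and fix $T$ as in Section~\ref{sec:dec}. We add the new vertices of $\Omega$ to $G$ as isolated vertices of threshold $1$, and discard them at the end. Two vertices of $\Omega$ that are adjacent in $G$ are adjacent in $\Omega$. The neighbors of a pocket form a clique of $\Omega$ of size at most $h$.

Call a vertex of $\Omega$ \emph{alive} if it is in $H$, and \emph{dead} otherwise. A \emph{dead component} is a component of the subgraph of $\Omega$ induced by the dead vertices. Let $M$ be the set of alive vertices that are anchors or are adjacent to a pocket containing an anchor. Then $|M|\le hb$.

We first describe the effect of anchoring an arbitrary set, which may contain dead vertices.

\medskip
\noindent{\bf Claim A.} {\it Let $F\subseteq V(\Omega)$.
\begin{itemize}
\item[(a)] A dead component that avoids $F$ also avoids $\core(F)$.
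\item[(b)] Let $Q$ be a set of alive vertices with $Q\cap M=\emptyset$ and $N_\Omega(Q)\cap H\subseteq F$. Then $\core(F)$ contains $Q$ and all vertices of $H$ that are adjacent to $Q$ in $G$.
\end{itemize}}

\begin{proof}[Proof of Claim~A]
For $Q\subseteq V(\Omega)$, let $Q^+$ be $Q$ together with all pockets adjacent to it. The neighbors of a pocket form a clique, so $N_G(Q^+)\subseteq N_\Omega(Q)$.

(a) Let $Q$ be the component and let $X=\core(F)\cap Q^+$. Every vertex of $X$ is content in $\core(F)$, since $X$ avoids $F$. Its in-neighbors in $\core(F)$ lie in $X\cup N_\Omega(Q)\subseteq X\cup H$. Hence $X\cup H$ is $A$-stable. So $X\subseteq H$, and $X$ avoids $Q$.

(b) The set $Q^+$ contains no anchor, as $Q$ avoids $M$. So every vertex of $Q^+\cap H$ is content in $H$, and its in-neighbors in $H$ lie in $(Q^+\cap H)\cup F$. This last set is therefore $F$-stable.
\end{proof}

Let $c_0\ge1$ be a constant, to be fixed in the proof of Claim~B. A \emph{trace} is a set $\core(F)\cap P$, where $P$ is a line and $F$ is a union of at most $c_0$ lines. There are $n^{O(1)}$ traces, and they do not depend on $A$. A line $P$ is \emph{easy} if $H\cap P=\core(F)\cap P$ for some such $F$, and \emph{hard} otherwise. Subpaths of easy lines are easy. Every single vertex $v$ is easy: take $F=\{v\}\cap H$ and use~\eqref{eq:mono}.

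The \emph{closure} of a line is its union with all dead components that it meets. The closure is connected, and its alive vertices lie on the line. The next claim is the key to the proof.

\medskip
\noindent{\bf Claim B.} {\it If $m$ hard lines avoid $M$ and have pairwise disjoint closures, then $m\le|M|$.}

\begin{proof}[Proof of Claim~B]
Suppose that $m>|M|$. Apply Lemma~\ref{lem:dec} with the following sites: the $m$ closures, with the hard lines as spines, and the single vertices of $M$, each its own spine. Then $|B|=O(m)$. By~\eqref{eq:bag} and averaging, one of the closures, say $K$ with spine $P$, lies in only $O(1)$ bags of $B$. We show that $P$ is easy.

Let $\Gamma_K$ be the set of nodes whose bags contain $K$. It is connected, and $B_K=B\cap\Gamma_K$ is nonempty and has size $O(1)$. Let $\mathcal R$ be the family of components of $\Gamma-B$ that meet $\Gamma_K$. Each of them is adjacent to $B_K$, and $\Gamma$ has maximum degree three, so $|\mathcal R|\le3|B_K|$. Let $B'$ consist of $B_K$ and the neighbors of the components in $\mathcal R$. Then $|B'|\le4|B_K|$.

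Let $F$ be the union of all legs of the bags of $B'$, and of the spines of all sites other than $K$ in these bags. Then
$$F\cap K=\emptyset\qquad\text{and}\qquad H\cap\beta(B')\subseteq F\cup K .$$
The number of lines forming $F$ is bounded in terms of $h$ alone. We let $c_0$ be this bound.

By Claim~A(a), no dead vertex of $P$ is in $\core(F)$. For the alive vertices, put $\Gamma'=B_K\cup\bigcup\mathcal R$ and $Q=(H\cap\beta(\Gamma'))\setminus F$. Note that $\Gamma_K\subseteq\Gamma'$, and so $H\cap P\subseteq Q$. Consider $v\in Q$. If $v\in K$, then $\Gamma(v)=\Gamma_K$. If $v\notin K$, then $v$ is in no bag of $B'$, so the connected set $\Gamma(v)$ lies inside one member of $\mathcal R$. In both cases $\Gamma(v)\subseteq\Gamma'$, and thus all neighbors of $v$ in $\Omega$ lie in $\beta(\Gamma')$. In both cases also $v\notin M$, because the vertices of $M$ avoid $K$ and appear in bags of $B$. Hence $N_\Omega(Q)\cap H\subseteq F$, and Claim~A(b) gives $Q\subseteq\core(F)$.

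So $H\cap P=\core(F)\cap P$, a contradiction.
\end{proof}

Let $c_1$ be a sufficiently large constant, and call a set \emph{simple} if it is a union of at most $c_1$ traces. For a line $P$ and a simple set $Y$, let $P\langle Y\rangle$ be the union of $P$ and those components of $\Omega[(V(\Omega)\cap\core(Y))\setminus Y]$ that meet $P$. A set $X\subseteq V(\Omega)\setminus M$ is \emph{certified} if there are a line $P$ and a simple set $Y\subseteq H$ such that
$$X\in\{P,\,P\langle Y\rangle\}\qquad\text{and}\qquad N_\Omega[X\cap H]\cap H\subseteq\core(Y).$$
We call $Y$ its \emph{certificate}. Observe that $X$ and $Y$ can be guessed from polynomially many possibilities, and that $\core(Y)\subseteq H$ by~\eqref{eq:mono}.

\medskip
\noindent{\bf Claim C.} {\it There is a family $\mathcal U$ of $O(b)$ pairwise disjoint nonempty easy lines, with union $U$, such that $\{v\}\in\mathcal U$ for all $v\in M$ and the following sets are certified:
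\begin{itemize}
\item[(a)] every member of $\mathcal U$ with at least two vertices;
\item[(b)] every \emph{cell}, that is, every component of the subgraph of $\Omega$ induced by the alive vertices outside $U$.
\end{itemize}}

\begin{proof}[Proof of Claim~C]
Take a maximal family of inclusion-minimal hard lines that avoid $M$ and have pairwise disjoint closures. By Claim~B it has $O(b)$ members. Each member is the union of an end vertex and the rest of the line, and both parts are easy. Apply Lemma~\ref{lem:dec} with the closures and the vertices of $M$ as sites, and with spines as in Claim~B.

Every line that avoids all sites is easy. Otherwise it would contain a minimal hard line. The closure of that line would avoid all sites, since a site contains every dead component it meets, and this contradicts maximality. In particular all legs are easy. Consequently $H\cap\beta(f)$ is a union of $O(1)$ traces for every node $f$.

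A \emph{class} is a single node of $B$ or a component of $\Gamma-B$. There are $O(b)$ classes. For a class $R$, let $\partial R$ be $R$ itself in the first case, and its set of neighbors in the second. Put $Y_R=H\cap\beta(\partial R)$, which is a union of $O(1)$ traces. A vertex $v\in\beta(R)\setminus\beta(\partial R)$ has $\Gamma(v)\subseteq R$. So it lies in no bag of $B$, it is not in $M$, and its neighbors lie in $\beta(R)$. Applying Claim~A(b) to the alive vertices of this kind, we get
\begin{equation}\label{eq:class}
\beta(R)\cap\beta(B)\subseteq\beta(\partial R)\qquad\text{and}\qquad H\cap\beta(R)\subseteq\core(Y_R).
\end{equation}

Let $U$ be the union of all spines and of the legs of the bags of $B$. Then $H\cap\beta(B)\subseteq U\subseteq\beta(B)$. Two legs that meet coincide from that vertex upwards. So, by deleting from each leg the earlier ones and splitting each hard spine in two, we partition $U$ into $O(b)$ easy lines. The vertices of $M$ are among them. Those with at least two vertices are paths of $\Phi$ without boundary vertices.

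We refine this partition. Say that a path of $\Phi$ \emph{touches} a class if it contains a corner of a triangle of that class. From each line with at least two vertices, cut off the shortest initial segment that touches at least $t$ classes, and repeat while this is possible. The graph formed by $\Phi$, by $\Gamma$, and by edges from each triangle to its corners can be drawn in the surface. In this graph the segments and the classes are disjoint connected sets. By Lemma~\ref{lem:count}, only $O(b)$ segments are cut off in total. Split the last vertex off each segment, and let $\mathcal U$ be the resulting partition of $U$.

A member $P\in\mathcal U$ with at least two vertices touches fewer than $t$ classes. Every vertex of $N_\Omega[P]$ is a corner of a triangle in one of them. By~\eqref{eq:class}, the union of their sets $Y_R$ is a certificate for $P$. This proves (a).

Now let $Q$ be a cell. Its vertices lie in no bag of $B$, and it is connected. So the sets $\Gamma(v)$, $v\in Q$, all lie in one component $R$ of $\Gamma-B$, and $N_\Omega[Q]\subseteq\beta(R)$. The alive vertices of $N_\Omega(Q)$ belong to $U\subseteq\beta(B)$. By~\eqref{eq:class} they belong to $Y_R$, and $Q\subseteq\core(Y_R)\setminus Y_R$. Since $\core(Y_R)\subseteq H$, it follows that $Q=\{v\}\langle Y_R\rangle$ for any $v\in Q$, with certificate $Y_R$. This proves (b).
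\end{proof}

The sites used so far contain dead components, which we cannot guess. We now replace them by sites that we can guess.

\medskip
\noindent{\bf Claim D.} {\it There are $O(b)$ pairwise disjoint connected sets in $\Omega$, each a single vertex or a union of at most two certified sets, such that every line avoiding all of them is certified.}

\begin{proof}[Proof of Claim~D]
For a line $P$ that avoids $U$, let the \emph{hull} $\widehat P$ be the union of $P$ and all cells that it meets. The hull is connected and avoids $U$. Call $P$ \emph{crowded} if $\widehat P$ is adjacent in $\Omega$ to at least $t$ members of $\mathcal U$.

Suppose that $P$ is not crowded. Let $Y$ be the set of alive vertices of the members of $\mathcal U$ adjacent to $\widehat P$. It is a union of fewer than $t$ traces. Every cell in $\widehat P$ has all its alive neighbors in $Y$. By Claim~A(b) the cell lies in $\core(Y)\subseteq H$, so it is a component of $\Omega[(V(\Omega)\cap\core(Y))\setminus Y]$. Hence $\widehat P=P\langle Y\rangle$, and both $P$ and $\widehat P$ are certified by $Y$.

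Take a maximal family of inclusion-minimal crowded lines with pairwise disjoint hulls. By Lemma~\ref{lem:count} it has $O(b)$ members. Such a line consists of an end vertex $v$ and a line $P'$ that is not crowded. Its hull is the union of $\widehat{P'}$ and either the cell of $v$ or the dead vertex $v$. Each of these sets is certified, a dead vertex by $Y=\emptyset$.

The required sets are these hulls and the members of $\mathcal U$. If a line avoids all of them, then so does its hull. By maximality the line is not crowded, and so it is certified.
\end{proof}

We can now choose the separator. Take the sets of Claim~D as sites, with empty spines, and consider the tree decomposition of $\Omega$ from Lemma~\ref{lem:dec}(c). Assign each anchor in $\Omega$ to a node whose bag contains it. Assign each anchor in a pocket to a node whose bag contains the clique of neighbors of that pocket. Let $S$ be the bag of a centroid.

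A component $C$ of $G-S$ that avoids $\Omega$ is a pocket, so it has at most $b/2$ anchors. Otherwise $C\cap V(\Omega)$ is connected in $\Omega-S$, and its vertices appear only in the bags of one branch at the centroid. Every anchor of $C$ is assigned to a node whose bag contains one of these vertices. This proves (i).

By~\eqref{eq:bag} and Claim~D, $S$ is a union of $O(\sqrt b)$ certified sets and $O(\sqrt b)$ single vertices. Let $Y^*$ be the union of the certificates and of those single vertices that are alive, and let $Z=\core(Y^*)$. Then (ii) holds by~\eqref{eq:mono} and the definition of a certificate.

Let $v$ be an alive vertex of one of these certified sets. Then $v\notin M$ and $N_\Omega[v]\cap H\subseteq Z$. By Claim~A(b) with $Q=\{v\}$ and $F=Z\cap V(\Omega)$, all neighbors of $v$ in $H$ lie in $\core(F)\subseteq Z$. As $v$ is not an anchor, it is content in $H$, and hence in $Z$. So only the single vertices can fail to be content, which proves (iii).

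Finally, $S$ is a union of $O(\sqrt b)$ sets of the form $P$ or $P\langle Y\rangle$, and $Y^*$ is a union of $O(\sqrt b)$ simple sets. Once the torso and the surviving apices are chosen, there are polynomially many sets of these kinds, and they can be computed without knowing $A$. Listing all combinations takes time $n^{O(\sqrt b)}$.
\end{proof}

Lemma~\ref{lem:sep} gives our main result.

\begin{theorem}\label{thm:main}
For every fixed graph $J$, \ATC can be solved in time $n^{O(\sqrt b)}\cdot|I|^{O(1)}$ on $J$-minor-free instances $I$ with $n$ vertices. In particular, \DAKC and \AKC can be solved in time $n^{O(\sqrt b)}$ on $J$-minor-free graphs, with $k$ part of the input.
\end{theorem}

\begin{proof}
For $b=0$ we compute $\core(\emptyset)$. For $b\ge1$ we go through the pairs $(S,Z)$ of Lemma~\ref{lem:sep}. Let $S_0$ be the set of vertices of $S\cap Z$ that are not content in $Z$. We skip the pair unless $|S_0|\le c\sqrt b$ and $V_{\rm r}\cap S\subseteq Z$.

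For every component $C$ of $G-S$, every budget $j\le b/2$, and every function $d\colon S_0\to\{0,\dots,n\}$, we recursively solve the following instance $I(C,j,d)$.
\begin{itemize}
\item The vertex set is $C\cup S_0$. The arcs are those of $G[C\cup S_0]$ whose tail is in $C$.
\item A vertex $v\in C$ keeps its weight and has threshold $\theta(v)-|N^-(v)\cap S\cap Z|$. A vertex $s\in S_0$ has weight $0$ and threshold $d(s)$.
\item The candidates are $V_{\rm c}\cap C$. The required vertices are $S_0\cup((V_{\rm r}\cup Z)\cap C)$.
\end{itemize}
Its graph is a subgraph of $G$, so it is $J$-minor-free. We then select a set $A_0\subseteq S_0\cap V_{\rm c}$ and one feasible instance $I(C,j_C,d_C)$ for each $C$, subject to $|A_0|+\sum_Cj_C\le b$ and
\begin{equation}\label{eq:demand}
|N^-(s)\cap S\cap Z|+\sum_Cd_C(s)\ge\theta(s)\qquad\text{for all }s\in S_0\setminus A_0 .
\end{equation}
The value of a selection is $w(S\cap Z)$ plus the optima of the selected instances. A best selection is found by dynamic programming over the components, storing the partial sums of $j_C$ and $d_C$. In feasible instances $d_C(s)\le|C|$, so there are $n^{O(\sqrt b)}$ states. We output the anchors of the best selection over all pairs, or report that there is none.

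Consider any selection. Let $A'$ consist of $A_0$ and the anchors of the selected instances. Let $X$ be the union of $S\cap Z$ and their cores. Then $X\supseteq Z\cup V_{\rm r}$, and $w(X)$ is the value of the selection. The set $X$ is $A'$-stable. Indeed, its non-anchor vertices outside $S$ are content by the choice of thresholds, those in $S\setminus S_0$ are content already in $Z$, and those in $S_0$ are content by~\eqref{eq:demand}. So $A'$ is a feasible solution, and its core weighs at least the value of the selection.

Conversely, let $A$ be an optimal solution, let $H=\core(A)$, and take the pair given by Lemma~\ref{lem:sep}. Then $S\cap Z=S\cap H$, and the pair is not skipped. Put $A_0=A\cap S_0$, $j_C=|A\cap C|$ and $d_C(s)=|N^-(s)\cap H\cap C|$. In $I(C,j_C,d_C)$ the set $(H\cap C)\cup S_0$ is $(A\cap C)$-stable and contains all required vertices. Condition~\eqref{eq:demand} holds as well. This selection has value at least $w(H)$.

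A call with budget $b$ does $n^{O(\sqrt b)}\cdot|I|^{O(1)}$ work and makes $n^{O(\sqrt b)}$ calls with budget at most $b/2$. Since $\sum_{i\ge0}\sqrt{b/2^i}=O(\sqrt b)$, the running time follows.
\end{proof}

In a \emph{threshold contagion}, a set of seeds is infected initially. Any other vertex $v$ becomes infected once $\tau(v)$ of its in-neighbors are, unless it has been immunized.

\begin{corollary}\label{cor:apps}
On $J$-minor-free digraphs the following can be done in time $n^{O(\sqrt b)}$.
\begin{itemize}
\item[(a)] Choose at most $b$ non-seed vertices to immunize so that a threshold contagion infects as few vertices as possible.
\item[(b)] Decide whether a monotone circuit, of any depth and fan-in, has a satisfying assignment with at most $b$ true inputs.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), put $\theta(v)=d^-(v)+1$ for seeds and $\theta(v)=d^-(v)-\tau(v)+1$ for the other vertices, which are the candidates. Then $\core(A)$ is the set of vertices that are never infected. For (b), put $\theta=1$ at inputs and OR gates, and $\theta=d^-$ at AND gates. The inputs are the candidates and the output is required.
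\end{proof}

\section{\DAKC on planar graphs}\label{sec:hard}
We now show that the exponent in Theorem~\ref{thm:main} is optimal, already for unit weights and a small uniform threshold.

\begin{theorem}\label{thm:hard}
On planar graphs of bounded degree, \DAKC for each $k\in\{1,\dots,5\}$ and \AKC for each $k\in\{3,4,5\}$ are W[1]-hard parameterized by $b$. Under ETH, none of them can be solved in time $f(b)\cdot n^{o(\sqrt b)}$ for a computable function $f$.
\end{theorem}

\begin{proof}
We reduce from the following problem. It contains \textsc{Grid Tiling} as a special case. So it is W[1]-hard, and under ETH it has no $f(\kappa)\cdot q^{o(\kappa)}$ algorithm~\cite[Section~14.4.1]{Cygan}.
\begin{center}
\noindent\framebox{\begin{minipage}{4.50in}\textsc{Grid CSP}\\
\emph{Input}: Integers $\kappa,q\ge2$, and for every edge $uv$ of the $\kappa\times\kappa$ grid a function $\chi_{uv}\colon\{1,\dots,q\}^2\to\{0,1\}$.\\
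\emph{Parameter}: $\kappa$.\\
\emph{Question}: Are there values $x_u\in\{1,\dots,q\}$ such that $\chi_{uv}(x_u,x_v)=1$ for all edges $uv$?
\end{minipage}}
\end{center}
For $k=1$, the core of $A$ in a DAG is the set of vertices reachable from $A$. Moving an anchor to a source that reaches it can only enlarge this set. We first construct a planar DAG with vertex weights, and consider only anchors at sources.

Let $\mu$ be the number of edges of the grid. Replace each edge $uv$ by two paths $u,r,v$ and $u,r',r'',v$, and call the resulting plane graph $\Lambda$. Let $b=|E(\Lambda)|=5\mu$.
\begin{itemize}
\item For each edge $e$ of $\Lambda$, place $q$ sources on a short segment crossing $e$.
\item For each vertex $a$ of $\Lambda$, list its edges $e_1,\dots,e_d$ in clockwise order, and list their $dq$ sources in the same clockwise order.
\item For each nonempty interval of this list create a vertex. Add arcs from each source to its one-element interval, and from each interval to its extensions by one element.
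\end{itemize}
The intervals at $a$ form a triangular piece of a square grid, with the one-element intervals in order on its boundary. So the DAG is planar, and its in- and out-degrees are at most two. An interval is reached exactly when it contains an anchor.

Suppose that there is one anchor on each edge of $\Lambda$; we call this a \emph{choice}. Let $z(a,e)$ be the position of the anchor among the sources of $e$ in the list of $a$. These sources are listed in opposite orders at the two ends of $e=aa'$, so $z(a,e)+z(a',e)=q+1$.

Call an integer function $g$ on $\{1,\dots,q\}^2$ \emph{supermodular} if
$$\delta_g(x,y)=g(x+1,y+1)-g(x+1,y)-g(x,y+1)+g(x,y)\ge0\quad\text{for }1\le x,y<q.$$
For consecutive edges $e_i,e_{i+1}$ at $a$, put $z=z(a,e_i)$ and $z'=z(a,e_{i+1})$. We can install any supermodular \emph{reward} $g(z,z')$ as follows. Give weight $\delta_g(x,y)$ to the interval from the $(x+1)$-st source of $e_i$ to the $y$-th source of $e_{i+1}$. This interval is missed exactly when $x\ge z$ and $y<z'$. So the total missed weight is
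$$\sum_{x=z}^{q-1}\sum_{y=1}^{z'-1}\delta_g(x,y)=g(q,z')-g(q,1)-g(z,z')+g(z,1).$$
For all $x$ and $y$, add $g(x,1)$ to the weight of the $x$-th source of $e_i$, and $g(q,y)$ to the weight of the $y$-th source of $e_{i+1}$. Together these weights contribute $g(z,z')$ plus a constant. Adding a common constant to all sources makes their weights nonnegative.

Let $L=\mu(1+2q^2)+1$. We install the following rewards, all of them supermodular. Supermodularity does not depend on the order of the two arguments. At $r$ and $r''$, the argument $x$ refers to the edge leading towards $u$, and $y$ to the edge leading to $v$.
\begin{itemize}
\item At each grid vertex and each vertex $r'$, and for all $i<d$, the reward $-L(x-y)^2$.
\item At $r$, the reward $\chi_{uv}(q+1-x,q+1-y)+2xy$.
\item At $r''$, the reward $-2(q+1-x)y$.
\end{itemize}
If a reward of the first kind is nonzero, then the total reward is negative. Otherwise all positions at a grid vertex $u$ have a common value $x_u$. The arguments are then $(q+1-x_u,q+1-x_v)$ at $r$ and $(x_u,q+1-x_v)$ at $r''$, and these two rewards sum to $\chi_{uv}(x_u,x_v)$. All assignments $(x_u)$ arise in this way. So the total reward is at most $\mu$, and some choice attains $\mu$ if and only if we have a YES-instance.

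The weight reached by a choice is its total reward plus a computable constant $c^*$, and $c^*+\mu\ge0$. Let $L'$ exceed the sum of all weights so far. For each edge of $\Lambda$, add $L'$ to the weight of one interval that consists exactly of its sources. Put $p_0=bL'+c^*+\mu$. Only a choice can reach weight $p_0$ with $b$ sources. Hence $b$ sources can reach weight $p_0$ if and only if we have a YES-instance. All weights $w(v)$ are polynomial in $\kappa$ and $q$.

We remove the weights. For each vertex $v$, subdivide one arc leaving $v$ and call the new vertex $v'$; if $v$ is a sink, put $v'=v$. Let $n_0$ be the resulting number of vertices and let $W=10n_0$. Attach to each $v'$ an outgoing directed path with $W\cdot w(v)$ new vertices. We get a planar DAG $D$ with in- and out-degrees at most two. Let $X$ be the set reachable from some sources, and let $w(X)$ be the weight of its original vertices. Then
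\begin{align}
0&\le|X|-W\cdot w(X)\le n_0,\label{eq:size1}\\
0&\le\sum_{v\in X}(1+4d^+(v))-5W\cdot w(X)\le9n_0.\label{eq:size2}
\end{align}
By~\eqref{eq:size1}, the instance $(D,b,1,Wp_0)$ of \DAKC is equivalent to the given one.

For $2\le k\le5$, give each vertex of $D$ its own $k-1$ copies of the icosahedron, with arcs in both directions, and add one arc from each copy to the vertex. The icosahedron is planar and $5$-regular, so the copies belong to every core. On $D$ the process is the one for $k=1$. It remains to increase $p$ by the total size of the copies.

For the undirected problem we use a one-way gadget known from target set selection (see~\cite{BCNS}). Replace each arc $(u,v)$ of $D$ by a $4$-cycle $y_1y_2y_3y_4$ and the edges $uy_1$ and $y_3v$. Put $\theta(y_1)=3$, $\theta(y_2)=\theta(y_3)=\theta(y_4)=2$, and $\theta(v)=d^+(v)+1\le3$ for $v\in V(D)$. Attach to each vertex $y$ its own $k-\theta(y)$ icosahedra, each by one edge. In effect, $y$ now needs $\theta(y)$ neighbors outside the icosahedra.

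For a set $X\subseteq V(D)$, let $X^*$ consist of $X$, the cycles of all arcs with tail in $X$, and all icosahedra. If $X$ is the set reachable from $A\subseteq V(D)$, then $X^*$ is $A$-stable. Conversely, take any $b$ anchors in the undirected graph, and let $H$ be their core. Discard the anchors in icosahedra, move those on the cycle of an arc to its tail, and let $X$ be the set reachable in $D$ from the resulting vertices.

We claim that $H\subseteq X^*$. Consider the vertices $u\in V(D)\setminus X$ in topological order. Neither $u$ nor the cycles of its outgoing arcs contain an anchor. By induction, the cycles of its incoming arcs avoid $H$. So $u$ has at most $d^+(u)<\theta(u)$ neighbors in $H$ outside the icosahedra, and $u\notin H$. Then, on each outgoing cycle, $y_1\notin H$, next $y_2,y_4\notin H$, and finally $y_3\notin H$. This proves the claim.

Apart from the icosahedra, $X^*$ has $\sum_{v\in X}(1+4d^+(v))$ vertices. By~\eqref{eq:size2}, we get an equivalent instance of \AKC by letting $p$ be $5Wp_0$ plus the total size of the icosahedra.

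All the constructed graphs are planar, have bounded degree, and have size polynomial in $\kappa$ and $q$. Since $b=O(\kappa^2)$, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:concl}
Under ETH, the optimal exponent for placing $b$ anchors is $\Theta(\sqrt b)$ on planar graphs, and on every proper minor-closed class containing them. By the reduction of~\cite{CFGdir}, the assumption of an excluded minor cannot be replaced by bounded degree. We made no attempt to optimize the constant in the exponent, and it is large.

For planar \AKC parameterized by $b$, Theorem~\ref{thm:hard} and the results of~\cite{BKLRS,CFGaaai} separate FPT from W[1]-hard for every $k$ except $k=6$, where we prove only the upper bound of Theorem~\ref{thm:main}.

Since we may assume $b\le p$, Theorem~\ref{thm:main} solves planar \DAKC in time $n^{O(\sqrt p)}$. In our hardness proof $p$ is not bounded in terms of $b$, so the question from~\cite{CFGdir} remains: is planar \DAKC FPT parameterized by $p$? It would also be interesting to know whether the separators of Lemma~\ref{lem:sep} lead to an approximation scheme on planar graphs.

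\end{document}
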